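# Basepoint freeness in positive characteristic by extension of sections, with applications to base loci and to proper schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Keel's theorem that a nef line bundle on a projective scheme in positive characteristic is semi-ample iff it is semi-ample on its exceptional locus. The theorem is deduced from an extension property of sections, which is proved by a single induction. The same property identifies the augmented base locus with the exceptional locus, and its proof extends Keel's theorem to proper schemes.

## §0 Introduction and statement of results

A line bundle $L$ is *semi-ample* if one of its positive powers is globally generated, and so gives a map to projective space. To prove semi-ampleness one has to produce sections. The usual way is to find them on a subscheme and then extend them. Keel's theorem says that in positive characteristic, if $L$ is **nef** (of non-negative degree on every curve), there is one natural subscheme on which the question is decided. To describe it I need two definitions.

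**0.0 Definition-Lemma** (see [Kollár96, VI.2.15–17]). *Let $L$ be a nef line bundle on a variety $V$, projective over a field. Then $c_1(L)^{\dim V}\cdot V\ge 0$. This number is positive iff $L^{\otimes m}(-D)$ is ample for some $m>0$ and some effective Cartier divisor $D$ on $V$ (Kodaira's lemma). In that case $L$ is called* **big**.

**0.1 Definition** ([Keel99, 0.1]). Let $L$ be a nef line bundle on a scheme $X$, proper over a field. Its **exceptional locus** $\mathbb E(L)$ is the smallest reduced closed subscheme of $X$ which contains every subvariety $V$ with $c_1(L)^{\dim V}\cdot V=0$.

**0.2 Theorem** ([Keel99, 0.2]). *Suppose $X$ is a projective scheme over a field of characteristic $p>0$, and $L$ is a nef line bundle on $X$. Then $L$ is semi-ample iff its restriction to $\mathbb E(L)$ is semi-ample.*

The field is arbitrary, and $X$ may be reducible or non-reduced. I will deduce (0.2) from the following statement, which does not mention semi-ampleness and is better suited to induction.

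**0.3 Theorem (Extension of sections).** *Let $X$ and $L$ be as in (0.2), and let $Z\subset X$ be any reduced closed subscheme containing $\mathbb E(L)$. For every $t\in H^0(Z,L|_Z)$ there is a power $q$ of $p$ such that $t^{\otimes q}$ extends to a section of $L^{\otimes q}$ on $X$.*

To obtain (0.2), one takes for $Z$ the union of $\mathbb E(L)$ and a point.

### Application to base loci

The *stable base locus* $\mathbf B(L)$ is the set of common zeros of all sections of all positive powers of $L$. The *augmented base locus* $\mathbf B_+(L)$ is the set of common zeros of all sections of the bundles $L^{\otimes n}\otimes H^{-1}$, for $n>0$ and $H$ ample. Another choice of $Z$ in (0.3) gives the theorem of Cascini, McKernan and Mustaţă on $\mathbf B_+(L)$, with no further induction.

**0.4 Corollary** (cf. [CMM14, 1.1 and 3.6]). *With $X$ and $L$ as in (0.2), $\mathbf B(L)=\mathbf B(L|_{\mathbb E(L)})$ and $\mathbf B_+(L)=\mathbb E(L)$.*

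### Application to proper schemes

The proof of (0.3) uses ample line bundles on only one subvariety at a time. By Chow's lemma, projectivity can then be dropped.

**0.5 Theorem.** *Theorems (0.2) and (0.3) hold for every scheme $X$ proper over a field of positive characteristic.*

For complete normal surfaces over an algebraically closed field, (0.2) is [FujinoTanaka12, 2.1]. I do not know a reference for the general proper case.

### Brief overview of related literature

Keel, who traces the two dimensional case to [Artin62], first builds the contraction associated to $L$ as a map of algebraic spaces, using [Artin70]. He then descends a power of $L$ by the theorem on formal functions, and he treats reducible schemes by pushouts. His method also gives a companion criterion for the existence of that contraction when $L$ need not be semi-ample (the EWM case of [Keel99, 1.9]). I neither use nor reprove that criterion.

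The simplest earlier proof of (0.2) that I know, and the closest to this one, is that of [CMM14], written over an algebraically closed field. **The idea of killing the obstruction to extending a section by Frobenius and Serre vanishing is taken from [CMM14, 3.3].** The use of Frobenius to remove nilpotents is already in [Keel99, 1.4].

The induction in [CMM14] passes from $X$ to the zero scheme of a section of $L^{\otimes m}\otimes H^{-1}$, with $H$ ample. The section has to be defined on all of $X$, and the induction leads to reducible schemes even if one starts with a smooth variety. Besides the lifting argument, their proof therefore needs:

1. a bound on the growth of spaces of sections [CMM14, 2.2];
2. a Kodaira lemma for reducible schemes, deduced from that bound [CMM14, 2.3];
3. a gluing argument, because the section may vanish on whole components [CMM14, 3.4].

None of these steps occurs below. The extension property (0.3) is transitive, so the induction may pass to the subscheme defined by *any* non-zero ideal of functions vanishing on $Z$. I take an ideal that lives on a single irreducible component, where the ordinary Kodaira lemma and Serre vanishing apply directly. No other ingredient takes the place of (1–3).

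Ideals supported on one component are familiar from dévissage. They are used in this setting in [Birkar17], which proves a version of (0.2) in all characteristics, for a thickening of $\mathbb E(L)$, by growth estimates and Fujita's vanishing theorem. Fujita's theorem is also used in the second proof for surfaces in [FujinoTanaka12], and in the mixed characteristic version [Witaszek22]. For a relative version in characteristic $p$ see [CasciniTanaka20].

### Overview of contents

The complete proof of (0.2) and (0.3) is in §1. I prove (0.4) in §2 and (0.5) in §3.

### 0.6 Notation and conventions

Varieties are integral, subvarieties are closed, and ideals are coherent ideal sheaves. The ideal of a closed subscheme $Z$ is $I_Z$. Effective divisors may be zero. From now on I write $L^n$ and $t^n$ for tensor powers. The letters $q$ and $r$ always denote powers of $p$.

A section of a line bundle $M$ on the subscheme defined by an ideal $J$ is the same as a global section of $M/JM$. If $I$ is an ideal and $D$ is an effective Cartier divisor on a variety $V$, then $I(-D)$ denotes the ideal $I\cdot\mathcal O_V(-D)\cong I\otimes\mathcal O_V(-D)$.

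## §1 Proof of main theorem

Apart from (0.0), I use two standard results. Both are needed only on a variety $V$, projective over a field.

**1.0.1** (Kleiman; see [Kleiman66] or [Lazarsfeld04, 1.4.10]). *The tensor product of an ample line bundle and a nef line bundle is ample.*

**1.0.2** (Serre; see [Hartshorne77, III.5.3]). *If $A$ is ample and $\mathcal F$ is coherent, then $H^1(V,\mathcal F\otimes A^n)=0$ for $n\gg0$.*

The characteristic enters only through the next lemma.

**1.1 Lemma.** *Let $M$ be a line bundle and $J$ an ideal on a scheme of characteristic $p$. If $u$ is a section of $M/JM$, then $u^q$ lifts to a section of $M^q/J^qM^q$.*

*Proof.* Lift $u$ locally to $M$. In a local trivialization, two lifts $a,b$ satisfy $a^q-b^q=(a-b)^q\in J^q$. So the $q^{\text{th}}$ powers of the local lifts agree modulo $J^q$. ∎

**1.2 Proof of (0.3).** I may assume $Z\neq X$. The hypotheses pass to every closed subscheme $Y$ with $Z\subset Y\subset X$, since $\mathbb E(L|_Y)\subset\mathbb E(L)$. By Noetherian induction I may assume the theorem for all such $Y\ne X$. In terms of ideals:

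> $(*)$ For every non-zero ideal $J\subset I_Z$, some $t^r$ extends to a section $u$ of $L^r/JL^r$.

Replacing $u$ by a power, I can take $r$ as large as I like.

If $X$ is not reduced, let $J$ be its nilradical, which lies in $I_Z$ because $Z$ is reduced. Take $u$ as in $(*)$. For $q\gg0$ we have $J^q=0$, so by (1.1) $u^q$ lifts to $X$. The lift extends $t^{rq}$.

Now suppose $X$ is reduced, and choose an irreducible component $V\not\subset Z$. Since $Z$ contains $\mathbb E(L)$, the bundle $L|_V$ is big. By (0.0), $L^m|_V(-D)$ is ample for some $m>0$ and some effective Cartier divisor $D$ on $V$.

Let $I\subset I_Z$ be the ideal of functions that vanish on $Z$ and on all the components of $X$ other than $V$. It is the unit ideal at the generic point of $V$, and $I\cap I_V=0$ since $X$ is reduced. Thus restriction to $V$ identifies $I$ with a non-zero ideal of $\mathcal O_V$. Under this identification, *every ideal of $\mathcal O_V$ contained in $I$ is also an ideal of $\mathcal O_X$, contained in $I_Z$.*

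Apply $(*)$ to $J=I(-D)$, with $r\ge m$. The line bundle $A=L^r|_V(-D)$ is ample by (1.0.1). Since $J^q\subset I(-qD)$, (1.1) lifts $u^q$ to a section of $L^{rq}/I(-qD)L^{rq}$. The obstruction to lifting this section to $L^{rq}$ lies in
$$
H^1\bigl(X,\,I(-qD)\otimes L^{rq}\bigr)=H^1\bigl(V,\,I\otimes A^q\bigr).
$$
Neither $I$ nor $A$ depends on $q$, so this group vanishes for $q\gg0$ by (1.0.2). The resulting section of $L^{rq}$ extends $t^{rq}$. ∎

**1.3 Proof of (0.2).** A restriction of a semi-ample line bundle is semi-ample. Conversely, assume $L|_{\mathbb E(L)}$ is semi-ample. Let $x\in X$ be a closed point, and put $Z=\mathbb E(L)\cup\{x\}$, with reduced structure. Either $Z=\mathbb E(L)$, or $x$ is an isolated point of $Z$. In both cases some $L^n|_Z$, with $n>0$, has a section $t$ with $t(x)\ne0$. Since $\mathbb E(L^n)=\mathbb E(L)$, a power of $t$ extends to $X$ by (0.3).

So the non-vanishing loci of sections of positive powers of $L$ cover $X$. Choose finitely many sections whose loci cover $X$, and raise them to a common degree. They then generate that power of $L$. ∎

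**1.4 Remark.** In characteristic zero (0.2) is false, by [Keel99, §3]. By the argument of (1.3), so is (0.3), even if arbitrary powers of $t$ are allowed.

## §2 The stable and augmented base loci

**2.1 Proof of (0.4).** All the loci involved are closed, so it is enough to compare their closed points.

Restricting sections gives $\mathbf B(L|_{\mathbb E(L)})\subset\mathbf B(L)$. If a closed point $x\in X$ is not in $\mathbf B(L|_{\mathbb E(L)})$, then the section $t$ of (1.3) exists, and so $x\notin\mathbf B(L)$. This proves the first equality.

Let $V$ be a subvariety not contained in $\mathbf B_+(L)$. Then $(L^n\otimes H^{-1})|_V$ has a non-zero section for some $n>0$ and some ample $H$, so $L|_V$ is big by (0.0). Hence $\mathbb E(L)\subset\mathbf B_+(L)$.

Conversely, let $x\notin\mathbb E(L)$ be a closed point. By homogeneous prime avoidance, some ample line bundle $H$ has a section which vanishes neither at $x$ nor at any associated point of $X$. Its zero scheme $G$ is an effective Cartier divisor. Let $Z$ be the disjoint union of $\mathbb E(L)\cup G$ and $\{x\}$, with reduced structure. Apply (0.3) to a section of $L|_Z$ which is zero on the first part and non-zero at $x$. This gives $s\in H^0(X,L^q)$, vanishing on $G_{\mathrm{red}}$ but not at $x$. Some power $s^n$ vanishes on the scheme $G$. It therefore defines a section of $L^{qn}(-G)\cong L^{qn}\otimes H^{-1}$ which is non-zero at $x$. Thus $x\notin\mathbf B_+(L)$. ∎

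## §3 Proper schemes

I begin with a lemma which transfers the ideal $I$ of (1.2) to a birational model.

**3.1 Lemma.** *Let $\pi:V'\to V$ be a proper birational map of varieties, and let $I\subset\mathcal O_V$ be a non-zero ideal. There is a non-zero ideal $I'\subset\mathcal O_{V'}$ such that $\pi_*I'\subset I$, as sheaves of rational functions.*

*Proof.* Cover $V$ by finitely many non-empty affine open sets $U_i$. Since $\pi$ is proper, $R_i=H^0(\pi^{-1}U_i,\mathcal O_{V'})$ is a finitely generated $\mathcal O_V(U_i)$-submodule of the function field. Clearing denominators, and then multiplying by a non-zero element of $I(U_i)$, gives a non-zero $f_i\in\mathcal O_V(U_i)$ with $f_iR_i\subset I(U_i)$.

Let $I_i'$ be the ideal of the scheme-theoretic closure in $V'$ of the divisor $\{\pi^*f_i=0\}\subset\pi^{-1}U_i$, and put $I'=\bigcap_i I_i'$. This ideal is non-zero because $V'$ is integral. For each $i$,
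$$
H^0(U_i,\pi_*I')\subset f_iR_i\subset I(U_i).
$$
As $\pi_*I'$ is coherent, the lemma follows. ∎

**3.2 Proof of (0.5).** In (1.2) and (1.3), projectivity was used only for the reduced case of (1.2). So assume $X$ is reduced, $Z\ne X$, and $(*)$ holds. Define $V$ and $I$ as before.

By Chow's lemma [EGAII, 5.6] there is a proper birational map $\pi:V'\to V$ from a projective variety. The pullback $L'=\pi^*(L|_V)$ is nef, and has the same non-zero top self-intersection as $L|_V$. By (0.0), $(L')^m(-D)$ is ample for some $m>0$ and some effective Cartier divisor $D$ on $V'$. Take $I'$ as in (3.1), and for $n\ge1$ put
$$
J_n=\pi_*\bigl(I'(-nD)\bigr)\subset I .
$$
These are non-zero ideals of $\mathcal O_V$ contained in $I$, and hence ideals of $\mathcal O_X$ contained in $I_Z$. They satisfy $J_1^q\subset J_q$.

Apply $(*)$ to $J=J_1$, with $r\ge m$. Then $A=(L')^r(-D)$ is ample by (1.0.1). By (1.1), $u^q$ lifts to a section of $L^{rq}/J_qL^{rq}$. The projection formula and the Leray spectral sequence give
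$$
H^1(X,J_q\otimes L^{rq})=H^1\bigl(V,\pi_*(I'\otimes A^q)\bigr)\hookrightarrow H^1(V',I'\otimes A^q).
$$
The last group vanishes for $q\gg0$ by (1.0.2), so $t^{rq}$ extends to $X$. This proves (0.3) for proper $X$, and (0.2) follows as in (1.3). ∎
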